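\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\begin{document}

\title{Multiplicities of theta hyperplanes as binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pacini's formulas for the number and the multiplicities of the theta hyperplanes of a general canonical curve with tacnodes and cusps. Nodes are allowed too. The proof uses neither stable reduction nor moduli of spin curves: the multiplicities count subsets of the roots of a polynomial.
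\end{abstract}

\maketitle

\section{Introduction}

A general canonical curve of genus $g\ge3$ has $N_g:=2^{g-1}(2^g-1)$ \emph{theta hyperplanes}, which cut twice the effective divisors of its odd theta characteristics. Their behaviour when the curve becomes singular was described for plane quartics by Caporaso and Sernesi \cite{CS}. In any genus, Caporaso \cite{Cap} counted the limits on nodal and on cuspidal curves, and deduced the nodal multiplicities from Cornalba's theory of spin curves \cite{Corn}. On the side of abstract curves, Harris \cite{Ha} counted the invertible theta characteristics of a singular curve, and Piontkowski \cite{Pi} the torsion-free ones.

The multiplicities for cusps and tacnodes in arbitrary genus were found by Pacini \cite{Pa}. His proof, the only one we know of, passes to the stable reduction, compares several moduli spaces of limit square roots, and follows the smoothable sections on the elliptic tails. Here we obtain his formulas without leaving the given family.

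\smallskip

Let $W\subset\Ps^{g-1}$ be an irreducible canonical curve with $\tau$ tacnodes, $\gamma$ cusps, $\delta$ nodes and no other singularities. Its normalization has genus $\widetilde g=g-\delta-\gamma-2\tau$. Take a smoothing $\mathcal W\subset\Delta\times\Ps^{g-1}$ of $W$ over a disc, by canonical curves $W_t$ having $N_g$ theta hyperplanes for $t\neq0$. The limits of these hyperplanes as $t\to0$ are called \emph{theta hyperplanes of $W$}. The \emph{multiplicity} of a limit $H$ is the number of theta hyperplanes of $W_t$ tending to $H$, or equivalently the length at $H$ of their flat limit in $(\Ps^{g-1})^\vee$.

As in \cite{Pa}, a hyperplane has \emph{type $(i,j,k,h)$} if it passes through exactly $i$ tacnodes, $k$ cusps and $h$ nodes, and contains the tangent line at exactly $j$ of the tacnodes. Let $t^j_{ikh}(W)$ be the number of theta hyperplanes of this type, and put $N_g^+:=2^{g-1}(2^g+1)$. In the following statements $W$ is general among the curves with its singularities.

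\begin{thm1}
The theta hyperplanes of $W$ and their multiplicities are the same for all smoothings. In particular, $W$ has finitely many theta hyperplanes.
\end{thm1}

\begin{thm2}
We have
\[
t^j_{ikh}(W)=\binom{\tau}{i}\binom{i}{j}\binom{\gamma}{k}\binom{\delta}{h}\cdot
\begin{cases}
2^{2\widetilde g+\tau-j+\delta-h-1}&\text{if $j<i$ or $h<\delta$,}\\
2^{\tau-i}N_{\widetilde g}&\text{if $j=i$, $h=\delta$, $\tau-i+\gamma-k$ even,}\\
2^{\tau-i}N^+_{\widetilde g}&\text{if $j=i$, $h=\delta$, $\tau-i+\gamma-k$ odd.}
\end{cases}
\]
\end{thm2}

\begin{thm3}
Every theta hyperplane of $W$ of type $(i,j,k,h)$ has multiplicity
\[
\binom41^{i-j}\binom42^{j}\binom31^{k}\binom21^{h}=4^{i-j}\,6^j\,3^k\,2^h.
\]
\end{thm3}

All three follow from Theorem \ref{main}. For $\delta=0$, Theorem 3 is Pacini's main result \cite[Theorem 3]{Pa}. Theorem 2 is \cite[Theorem 2]{Pa}, and Theorem 1 contains \cite[Theorem 1(i)]{Pa}. The separate statement \cite[Theorem 1(ii)]{Pa}, on arbitrary local complete intersection curves, is neither used nor reproved.

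The word ``general'' refers to all the moduli of $W$, including the gluing of the two branches of each tacnode. The definition in \cite[Section 4]{Pa} mentions only the pointed normalization, but Example \ref{special} shows that the multiplicity formula is false for some special gluings.

\smallskip

The idea is as follows. Near a singular point $y^2=x^m$, the curve $W_t$ is a double cover of a disc with $m$ branch points. Every theta characteristic of $W_t$ is obtained from a line bundle on the whole family by subtracting some of the ramification points. In the limit these points come together, and one only remembers how many were subtracted. This produces the binomial coefficients.

The construction is a local version of the classical description of the theta characteristics of a hyperelliptic curve by sets of branch points \cite[Chapter IIIa]{Tata}. For quartics, the numbers $2,3,4$ were already obtained in \cite[Lemma 3.3.1]{CS} by counting colliding branch points of a different double cover, and $6$ by subtraction from $28$. The limit sheaves we meet are torsion-free theta characteristics in the sense of \cite{Pi}. The nodal and cuspidal cases of Lemma \ref{generic} follow \cite[Lemma 4.4]{Pa}. Lemma \ref{sign} is a special case of the results of \cite{Ha}; we prove it by the simplest instance of the residue argument of Mumford \cite{Mu} and Harris.

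\smallskip

Section \ref{sec2} collects the standard facts we need. Section \ref{sec3} finds the limits of the theta characteristics in a smoothing. Section \ref{sec4} counts the effective theta characteristics of a general singular curve, and Section \ref{sec5} proves the theorems.

\smallskip

Throughout, a \emph{curve} is an integral complex projective curve whose singular points $s$ have analytic equations $y^2=x^{m_s}$, with $m_s=2$ (node), $3$ (cusp) or $4$ (tacnode). Genus means arithmetic genus. The set of \emph{theta characteristics} of a curve $V$ is $\Th(V):=\{L\in\Pic V: L^{\otimes2}\simeq\omega_V\}$. A \emph{smoothing} of $W$ is a proper flat holomorphic map $f\colon\mathcal W\ra\Delta$ to a disc, with $W_0=W$ and $W_t$ smooth for $t\ne0$. Its total space may be singular. We shrink $\Delta$ freely, and write $\omega_f$ for the relative dualizing sheaf and $\F_t$ for the restriction of a sheaf $\F$ to $W_t$.

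\section{Review of partial normalizations and square roots}\label{sec2}

Let $W$ be a curve. We view the sections of $\omega_W$ as meromorphic differentials on the normalization. At a singular point $s$ the sheaf $\omega_W$ is generated by $dx/y$, and the residues of any local section at the points over $s$ add up to zero.

\subsection{Partial normalizations}
Let $a=(a_s)_{s\in\Sing W}$ be integers with $0\le 2a_s\le m_s$. Adjoining $z=y/x^{a_s}$ to the local ring at each $s$ gives a partial normalization $\pi_a\colon W_a\ra W$, with local equation $z^2=x^{m_s-2a_s}$. Thus $a_s=1$ resolves a node or a cusp and turns a tacnode into a node, while $a_s=2$ resolves a tacnode.

Let $E_a$ be the Cartier divisor with equation $x^{a_s}$ near each $s$, and let $J_a$ be the ideal sheaf equal to $(y,x^{a_s})$ near each $s$. Both are trivial elsewhere. The stalk of $\pi_{a*}\Oh_{W_a}$ at $s$ is $\C\{x\}\oplus\C\{x\}z$, and $\omega_{W_a}$ is generated over $s$ by $dx/z=x^{a_s}dx/y$. Hence
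\begin{equation}\label{cond}
J_a=\pi_{a*}\pi_a^*\Oh_W(-E_a),\qquad \omega_{W_a}=\pi_a^*\bigl(\omega_W(-E_a)\bigr).
\end{equation}
We put
\[
\mu(a):=\prod_s\binom{m_s}{a_s},\qquad c(a):=\#\{s: 2a_s=m_s\}.
\]

\subsection{Square roots}\label{roots}
The map $\pi_a$ separates the two branches at exactly $c(a)$ points. So $\pi_a^*\colon\Pic W\ra\Pic W_a$ is onto, and its kernel is the product of $(\C^*)^{c(a)}$ and a vector group. For $N\in\Pic W$ of even degree, it follows that every square root of $\pi_a^*N$ is the pull-back of exactly $2^{c(a)}$ square roots of $N$. Taking the full normalization, we see that $N$ has $2^{2\widetilde g+\delta+\tau}$ square roots. Squaring is a finite \'etale map $\Pic^dW\ra\Pic^{2d}W$.

If $\mathcal N$ is a line bundle on a smoothing of $W$, every square root $M$ of $\mathcal N|_W$ extends to a square root of $\mathcal N$. Indeed, on a finite covering we can take the transition functions of $M$ to be square roots of those of $\mathcal N|_W$, and these square roots extend uniquely to the nearby fibers.

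\subsection{Smooth curves}\label{smooth}
A smooth curve of genus $g\ge 0$ has $N_g$ theta characteristics with $h^0$ odd and $N_g^+=N_g+2^g$ with $h^0$ even \cite{Mu}. It is classical that on a general smooth curve all of them have $h^0\le1$; see for instance \cite{Te}.

\section{The specialization of theta characteristics}\label{sec3}

In this section $W$ need not be general or canonical.

\begin{Prop}\label{limit}
Let $f\colon\mathcal W\ra\Delta$ be a smoothing of a curve $W$ of genus $g$. After a finite base change, there is a list of $2^{2g}$ coherent sheaves $\F$ on $\mathcal W$, flat over $\Delta$ and equipped with products $\F\otimes\F\ra\omega_f$, such that:
\begin{itemize}
\item[(i)] each $\F$ has a label $(a,L)$, with $L\in\Th(W_a)$ and $\F_0=\pi_{a*}L$, and each such pair is the label of exactly $\mu(a)$ members of the list;
\item[(ii)] for $t\neq0$, the sheaves $\F_t$ are the $2^{2g}$ theta characteristics of $W_t$.
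\end{itemize}
On the fibers, the product is given by $L^{\otimes 2}\simeq\omega_{W_a}$ and by $\F_t^{\otimes 2}\simeq\omega_{W_t}$.
\end{Prop}

\begin{proof}
By the form of the versal deformation of $y^2=x^{m_s}$, a neighbourhood $U_s$ of a singular point $s$ in $\mathcal W$ is given by
\[
y^2=P_s(x,t),\qquad |x|<r,\quad t\in\Delta,
\]
where $P_s$ is a monic polynomial in $x$ with $P_s(x,0)=x^{m_s}$. After a base change we have $P_s=\prod_{l=1}^{m_s}(x-e_{s,l}(t))$. The roots $e_{s,l}(t)$ tend to $0$ with $t$, and they are distinct for $t\ne0$.

\smallskip
\noindent\emph{First Step: the construction.}
Call a collection $I=(I_s)$ of subsets $I_s\subset\{1,\dots,m_s\}$ \emph{admissible} if, for every $s$, either $2|I_s|<m_s$, or $2|I_s|=m_s$ and $1\in I_s$. This selects one subset from each complementary pair. On $U_s$ put
\[
A_I:=\prod_{l\in I_s}(x-e_{s,l}(t)).
\]
Let $E_I$ be the Cartier divisor of $\mathcal W$ with equation $A_I$ on each $U_s$, and let $\mathcal J_I$ be the ideal sheaf equal to $(y,A_I)$ on each $U_s$. Both are trivial elsewhere. Extend each square root $M$ of $\omega_f(E_I)|_W$ to a square root $\mathcal M$ of $\omega_f(E_I)$, and set
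\[
\F:=\mathcal J_I\otimes\mathcal M.
\]
Our list is indexed by the pairs $(I,M)$ with $I$ admissible. Their number is
\[
2^\delta\,4^\gamma\,8^\tau\cdot 2^{2\widetilde g+\delta+\tau}=2^{2g}.
\]

Since $A_I$ divides $P_s=y^2$, we have $\mathcal J_I^2\subset\Oh_{\mathcal W}(-E_I)$, and this gives the product $\F\otimes\F\ra\omega_f$. For the same reason, on $U_s$ the quotient $\Oh_{\mathcal W}/\mathcal J_I$ is $\Oh_\Delta[x]/(A_I)$, which is free over $\Oh_\Delta$. Hence $\mathcal J_I$ is flat over $\Delta$ and restricts to the ideal $(y,A_I)$ on every fiber.

For $t\neq0$ this is the ideal of the reduced divisor $Z$ formed by the points $(e_{s,l}(t),0)$ with $l\in I_s$, and $E_I$ cuts $2Z$ on $W_t$. So $\F_t=\mathcal M_t(-Z)$ is a theta characteristic.

\smallskip
\noindent\emph{Second Step: the central fiber.}
Put $a_s:=|I_s|$. Then $E_I$ and $\mathcal J_I$ restrict on $W$ to $E_a$ and $J_a$. Set $L:=\pi_a^*(M(-E_a))$. By \eqref{cond} and the projection formula,
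\[
\F_0=J_a\otimes M=\pi_{a*}L,\qquad L^{\otimes2}=\pi_a^*\bigl(\omega_W(-E_a)\bigr)=\omega_{W_a}.
\]
The two resulting products on $\F_0$ agree on the smooth locus, hence everywhere. A given $a$ comes from $\mu(a)/2^{c(a)}$ admissible collections $I$. For each of them, a given $L\in\Th(W_a)$ comes from $2^{c(a)}$ square roots $M$, by Section \ref{roots}. This proves (i).

\smallskip
\noindent\emph{Third Step: there are no repetitions.}
To prove (ii), it is enough to show that the $\F_t$ are pairwise non-isomorphic for small $t\ne0$. Suppose that $(I,M)$ and $(I',M')$ give $\F_t\simeq\F'_t$ for a sequence of nonzero values $t\to0$.

After shrinking $r$ and $\Delta$, choose generators $\rho,\rho'$ of $\mathcal M,\mathcal M'$ on $U_s$ with
\[
\rho^2=\frac{dx}{yA_I},\qquad \rho'^2=\frac{dx}{yA_{I'}}.
\]
Fix a small $t$ in the sequence. As $W_t$ is compact and connected, we can rescale the isomorphism $\F_t\simeq\F'_t$ so that it respects the products. It then sends $\rho$ to $\varphi\rho'$, where $\varphi$ is meromorphic on the connected curve $U_s\cap W_t$ and $\varphi^2=A_{I'}/A_I$.

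Since $\varphi^2$ is invariant under $y\mapsto-y$, either $\varphi=u(x)$ or $\varphi=y\,u(x)$, with $u$ meromorphic on $|x|<r$. In the first case $A_{I'}/A_I=u^2$ has even order at every root of $P_s$, so $I_s=I'_s$. In the second case $A_{I'}/A_I=P_su^2$ has odd order at every root, so $I_s$ and $I'_s$ are complementary, which admissibility excludes.

Thus $I=I'$, and $\mathcal M_t\simeq\mathcal M'_t$ along the sequence. By semicontinuity the degree zero line bundle $M'\otimes M^{-1}$ has a nonzero section. Since $W$ is integral, $M\simeq M'$.
\end{proof}

\section{Enumerative results for general curves}\label{sec4}

A curve is determined by its normalization $C$, the points of $C$ over the singularities, and an isomorphism $\lambda\colon T_pC\ra T_qC$ for each pair $p,q$ over a tacnode. The functions at the tacnode are those $u$ with $u(p)=u(q)$ and $du_p=du_q\circ\lambda$. For fixed $\widetilde g,\tau,\gamma,\delta$, these data form an irreducible family.

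\begin{Def}
A property holds for a \emph{general} curve if it holds on a dense Zariski open subset of this family.
\end{Def}

The properties considered below are constructible. To check them we may therefore choose the data one after another, each general with respect to the previous ones. If $W$ is general then so is every $W_a$, whose data are a part of those of $W$.

\begin{Lem}\label{generic}
Let $V$ be a general curve and $R\in\Th(V)$. Then no nonzero section of $R$ vanishes at a singular point, and $h^0(R)\le1$.
\end{Lem}

\begin{proof}
We use induction on the number of singular points, starting from Section \ref{smooth}. If $V$ is singular, the first assertion implies the second. So let $\sigma\in H^0(R)$ vanish at a singular point $s$. Let $\pi\colon V'\ra V$ be the normalization at $s$, with $p$, or $p$ and $q$, lying over $s$. The set $\Th(V')$ is finite and $p$ is general, so by induction
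\begin{equation}\label{van}
H^0(L(-p))=0\quad\text{for all }L\in\Th(V').
\end{equation}

Let $s$ be a cusp. Then $L:=\pi^*R(-p)$ is in $\Th(V')$. The functions in $\m_s$ vanish twice at $p$, so $\sigma\in H^0(L(-p))=0$.

Let $s$ be a node. Then $\sigma$ is a section of $\pi^*R(-p-q)$, a square root of $\omega_{V'}(-p-q)$. Fix $p$, and consider the smooth points $q\in V'$ for which some square root of $\omega_{V'}(-p-q)$ has a nonzero section. They form a closed subset of the smooth locus, because squaring is a finite map. By \eqref{van} this subset does not contain $q=p$, so it is finite. As $q$ is general, $\sigma=0$.

Let $s$ be a tacnode. Then $\sigma$ is a section of $L:=\pi^*R(-p-q)\in\Th(V')$. Suppose that $\sigma\ne0$. By induction, up to a scalar, $\eta:=\sigma^2$ belongs to a finite set of differentials depending only on $V'$. By \eqref{van}, $\eta_p\ne0$. Near $s$ we have $\eta=u^2dx/y$ with $u\in\m_s$, and $u=\kappa x+O(x^2)$ with the same $\kappa$ on both branches $y=\pm x^2$. Hence $\eta=\pm(\kappa^2+O(x))\,dx$ on these branches, and $\eta_p=-\eta_q\circ\lambda$. This holds for only finitely many $\lambda$, whereas $\lambda$ is general.
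\end{proof}

\begin{Lem}\label{sign}
Let $V$ be a general curve with $\tau$ tacnodes, $\gamma$ cusps, $\delta$ nodes and normalization of genus $\widetilde g$. Then, with the convention $0^0=1$,
\[
\eps(V):=\sum_{R\in\Th(V)}(-1)^{h^0(R)}=2^{\widetilde g}\cdot0^\delta\,(-1)^\gamma\,(-2)^\tau.
\]
\end{Lem}

\begin{proof}
For smooth $V$ see Section \ref{smooth}. Otherwise we use induction, with $s$ and $\pi\colon V'\ra V$ as above. Put $z:=y/x$, so that $z^2\in\Oh_{V,s}$ and $z\m_s\subset\m_s$. Given $R\in\Th(V)$, choose a generator $\rho$ at $s$ with $\rho^2=dx/y$. Let $G$ and $R^\dagger$ be the sheaves which equal $R$ away from $s$ and have stalks
\[
G_s=(\C\oplus\C z\oplus\m_s)\rho,\qquad R^\dagger_s=(\C z\oplus\m_s)\rho.
\]
Since $\chi(G)=\chi(R)+1=1$, the space $H^0(G)$ is nonzero. By Lemma \ref{generic} it injects into $G_s/\m_s\rho=\C\rho\oplus\C z\rho$.

If $\sigma\in H^0(G)$ maps to $(\alpha+\beta z)\rho$, then $\sigma^2$ is a section of $\omega_V$ away from $s$, and $\sigma^2-2\alpha\beta\,dx/x$ is a section of $\omega_V$ near $s$. The residue theorem gives $4\alpha\beta=0$. So the image of $H^0(G)$ is one of the two lines $\C\rho$ and $\C z\rho$, that is,
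\[
h^0(R)+h^0(R^\dagger)=1.
\]

If $s$ is a node, then $z^2=1$ and $R^\dagger$ is a line bundle generated at $s$ by $z\rho$. Thus $R\mapsto R^\dagger$ is an involution of $\Th(V)$, and $\eps(V)=0$.

If $s$ is a cusp or a tacnode, then $\C z\oplus\m_s$ consists of all the germs of functions on $V'$ vanishing at the points over $s$. So $R^\dagger=\pi_*L$, with $L\in\Th(V')$ as in the previous proof. By Section \ref{roots}, each $L$ comes from one $R$ for a cusp and from two for a tacnode. Hence $\eps(V)=-\eps(V')$ and $\eps(V)=-2\eps(V')$ respectively.
\end{proof}

Now let $W\subset\Ps^{g-1}$ be a general canonical curve. Call a pair $(a,L)$, with $L\in\Th(W_a)$, \emph{odd} if $h^0(L)=1$. If $\sigma$ spans $H^0(L)$, the differential $\sigma^2\in H^0(\omega_{W_a})\subset H^0(\omega_W)$ defines a hyperplane $H_{a,L}\subset\Ps^{g-1}$.

\begin{Lem}\label{type}
The hyperplane $H_{a,L}$ contains a singular point $s$ if and only if $a_s\ge1$. It contains the tangent line at a tacnode $s$ if and only if $a_s=2$. Distinct odd pairs give distinct hyperplanes.
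\end{Lem}

\begin{proof}
The section $\sigma$ vanishes at no point of $W_a$ over $\Sing W$. For the singular points of $W_a$ this is Lemma \ref{generic}, and the remaining ones are general points of $W_a$. So over $s$ we have $\sigma^2=u\,x^{a_s}dx/y$, with $u$ a unit on $W_a$. In other words, $H_{a,L}$ has local equation $u\,x^{a_s}$ on $W$. Since $x$ is a coordinate on each branch of a tacnode, the first two assertions follow.

In particular the hyperplane determines $a$. It also determines the divisor of $\sigma$, which lies in the smooth locus of $W$, and hence it determines $L$.
\end{proof}

\section{The multiplicities of the theta hyperplanes}\label{sec5}

\begin{Thm}\label{main}
Let $W$ be a general canonical curve with tacnodes, cusps and nodes. In any smoothing of $W$ by canonical curves, the cycle of the theta hyperplanes of $W_t$ tends to
\[
\sum_{(a,L)\ \mathrm{odd}}\mu(a)\,[H_{a,L}].
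\]
\end{Thm}

\begin{proof}
A base change does not affect the limit, so we may use the sheaves $\F$ of Proposition \ref{limit}. By semicontinuity and Lemma \ref{generic}, for small $t$,
\begin{equation}\label{semi}
h^0(\F_t)\le h^0(\F_0)\le1.
\end{equation}
Apply Lemma \ref{sign} to each $W_a$, and sum over each $a_s$ separately:
\[
\sum_{\F}(-1)^{h^0(\F_0)}=\sum_a\mu(a)\,\eps(W_a)
=2^{\widetilde g}\,(0+2)^\delta\,(-1+3)^\gamma\,(-2+4\cdot0+6)^\tau=2^g.
\]
So exactly $(2^{2g}-2^g)/2=N_g$ members of the list have $h^0(\F_0)=1$. For $t\neq0$ exactly $N_g$ of them have $h^0(\F_t)$ odd, by Proposition \ref{limit}(ii). By \eqref{semi} these are the same members, namely those with an odd label $(a,L)$.

For such an $\F$ we have $h^0(\F_t)=1$ for all $t$, including $t=0$. By Grauert's theorem, $\F$ has a section $\sigma$ with $\sigma_t\ne0$ for all $t$. Its square $\sigma^2\in H^0(\omega_f)$ is nonzero on every fiber, so it defines a holomorphic family of hyperplanes. For $t\ne0$ we get the theta hyperplane of $\F_t$, and for $t=0$ we get $H_{a,L}$. By Proposition \ref{limit}(i), the label $(a,L)$ occurs $\mu(a)$ times.
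\end{proof}

\begin{proof}[Proof of Theorems 1, 2 and 3]
The cycle of Theorem \ref{main} depends only on $W$, which gives Theorem 1. By Lemma \ref{type} its hyperplanes are distinct, and $H_{a,L}$ has type $(i,j,k,h)$ exactly when $a_s=2$ at $j$ tacnodes, $a_s=1$ at $i-j$ tacnodes, $k$ cusps and $h$ nodes, and $a_s=0$ elsewhere. Then $\mu(a)=4^{i-j}\,6^j\,3^k\,2^h$, which is Theorem 3.

There are $\binom{\tau}{i}\binom{i}{j}\binom{\gamma}{k}\binom{\delta}{h}$ such choices of $a$. For each of them, $W_a$ has $\tau-i$ tacnodes, $\gamma-k$ cusps and $\delta-h+i-j$ nodes. By Section \ref{roots} and Lemmas \ref{generic} and \ref{sign}, the number of odd pairs $(a,L)$ is
\[
\frac{|\Th(W_a)|-\eps(W_a)}2
=2^{2\widetilde g+\tau-j+\delta-h-1}-0^{\,\delta-h+i-j}\,(-1)^{\tau-i+\gamma-k}\,2^{\widetilde g+\tau-i-1}.
\]
This is the last factor in Theorem 2.
\end{proof}

We end by showing that the gluings $\lambda$ cannot be left arbitrary. The example is not used above.

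\begin{Exa}\label{special}
Let $(C,p,q,w)$ be a general $3$-pointed curve of genus $1$. Form a curve $V$ with a tacnode from $p$ and $q$, choosing $\lambda$ so that the double cover $C\ra\Ps^1$ given by $|p+q|$ factors through $V$. If $w+w'$ is the fiber through $w$, then $L:=\Oh_V(w+w')$ is a theta characteristic of the hyperelliptic genus $3$ curve $V$, with $h^0(L)=2$.

Let $W$ be obtained from $V$ by making a cusp at $w$. It has genus $4$, and it has no map of degree $2$ to $\Ps^1$, since $2w\not\sim p+q$. So $\omega_W$ is very ample \cite[Theorem 1.6]{Har}. Let $\eta\in H^0(\omega_V)\subset H^0(\omega_W)$ have divisor $2w+2w'$ on $V$. The plane $H$ defined by $\eta$ contains the cusp and misses the tacnode.

The only labels with a section whose square is $\eta$ are $L\in\Th(V)$ and the unique $R\in\Th(W)$ which pulls back to $L(w)$. By Riemann--Roch, $h^0(L(w))=2=h^0(L)$. Hence all the sections of $R$ vanish at the cusp, and $H^0(R)=H^0(L(-w))$ has dimension $1$.

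For every sheaf $\F$ of Proposition \ref{limit}, the parity of $h^0(\F_t)$ is constant on $\Delta$. Indeed, take a finite map $\mathcal W\ra\Delta\times\Ps^1$ over $\Delta$. By duality, the direct image of $\F$ is a family of vector bundles on $\Ps^1$ with non-degenerate $\omega_{\Ps^1}$-valued quadratic forms, and in such a family $h^0$ is constant modulo $2$ by \cite{Mu}. So the three theta characteristics of $W_t$ with label $L$ are even, and the one with label $R$ is odd. Therefore $H$ is a theta hyperplane of type $(0,0,1,0)$ whose multiplicity is $1$ instead of $3$.
\end{Exa}

\end{document}
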